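\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Da{\operatorname{Diff}^{\omega}}
\newcommand\OO{\widehat{\mathcal O}}
\newcommand\CC{\mathcal C}
\newcommand\BB{\mathcal B}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fm{\mathfrak m}

\title{Obstructions to analytic group actions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
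Let $M$ be a compact connected manifold with nonzero Euler characteristic. We prove that if a finite index subgroup of the mapping class group of a surface $S$ acts faithfully on $M$ by real analytic diffeomorphisms, then the complexity of $S$ is at most $\dim M$. Baik, Kim and Koberda established this inequality for one--manifolds, in regularity $C^{1+\mathrm{bv}}$. For each $d$ we exhibit a right-angled Artin group with no faithful analytic action on any such manifold of dimension $d$; for $d=1$ it is their group $A(P_4)$. We deduce linear lower bounds on $\dim M$ for finite index subgroups of braid groups, of the Torelli group, of all terms of the Johnson filtration, and of $\Aut(F_n)$ and $\Out(F_n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Write $S=S_{g,n,b}$ for the orientable surface of genus $g$ with $n$ marked points and $b$ boundary components, $\Mod(S)$ for its mapping class group, and
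\[c(S)=3g-3+n+b\]
for its \emph{complexity}. In this paper $M$ is a compact connected real analytic manifold, possibly with boundary, and $\Da(M)$ is its group of real analytic diffeomorphisms. Analytic maps are understood to extend analytically past the boundary.

Nielsen's faithful action of $\Mod(S_{g,1,0})$ on the circle has a recent counterpart for the closed surface $S_g$.

\begin{thm}[Wang \cite{Wang}]\label{t:wang}
For $g\ge3$, the group $\Mod(S_g)$ acts faithfully by homeomorphisms on the sphere of dimension $2g-1$.
\end{thm}

Coning and suspending, one gets faithful actions on the ball and on the sphere of dimension $2g$.

Baik, Kim and Koberda \cite{BKK} proved that Nielsen's theorem has no smooth analogue: a finite index subgroup of $\Mod(S)$ can act faithfully by $C^{1+\mathrm{bv}}$ diffeomorphisms on a compact one--manifold only when $c(S)\le1$. Our main result is that, for analytic actions, the number $1$ in this inequality is the dimension. A group \emph{virtually embeds} into another if one of its finite index subgroups does.

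\begin{thm}\label{t:mod}
Suppose $\chi(M)\ne0$. If $\Mod(S)$ virtually embeds into $\Da(M)$, then
\[c(S)\le\dim M.\]
\end{thm}

No invariant measure or geometric structure is assumed, and the genus is arbitrary. For $g\ge4$ we have $2g<3g-3$. So no finite index subgroup of $\Mod(S_g)$ acts faithfully and analytically on the ball or the sphere of dimension $2g$, in contrast with Theorem~\ref{t:wang}.

In dimension two the inequality is optimal, by the faithfulness of the four--strand Burau representation proved in the recent preprint \cite{BBB}.

\begin{cor}\label{c:sphere}
Let $S$ have empty boundary. Then $\Mod(S)$ virtually embeds into the group of analytic diffeomorphisms of the two--sphere if and only if $c(S)\le2$.
\end{cor}

As in \cite{BKK}, the obstruction involves only commutation and freeness, and therefore survives in finite index subgroups.

\begin{defn}
A \emph{frame of length $r$} in a group is a list of elements $a_1,b_1,\dots,a_r,b_r$ such that each $\langle a_i,b_i\rangle$ is free of rank two, and
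\[[a_i,a_j]=[b_i,a_j]=1\quad\text{whenever } i\ne j.\]
\end{defn}

Nothing is required of $[b_i,b_j]$. Most of the paper is devoted to the following theorem.

\begin{thm}\label{t:frame}
If $\chi(M)\ne0$, then every frame in $\Da(M)$ has length at most $\dim M$.
\end{thm}

Equality is attained on every even--dimensional sphere (Section~\ref{s:raag}). Let $\Lambda_r$ be the graph with vertices $a_1,b_1,\dots,a_r,b_r$ and edges $\{a_i,a_j\}$ and $\{b_i,a_j\}$ for $i\ne j$. Let $A(\Lambda_r)$ be its right-angled Artin group, in which adjacent vertices commute. The graph $\Lambda_2$ is the path $P_4$ on four vertices, which is the obstruction found in \cite{BKK}.

\begin{cor}\label{c:raag}
If $\chi(M)\neq0$ and $\dim M=d$, then neither $A(\Lambda_{d+1})$ nor $(F_2)^{d+1}$ virtually embeds into $\Da(M)$.
\end{cor}

\begin{cor}\label{c:other}
Suppose $\chi(M)\ne0$ and $G$ virtually embeds into $\Da(M)$. Let $g,n\ge3$.
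\begin{enumerate}
\item If $G$ is the braid group $B_n$, then $\dim M\ge n-2$.
\item If $G$ is the Torelli group or the Johnson kernel of $S_g$, then $\dim M\ge2g-3$.
\item If $G$ is any term of the Johnson filtration of $\Mod(S_g)$, then $\dim M\ge g-1$.
\item If $G$ is $\Aut(F_n)$ or $\Out(F_n)$, then $\dim M\ge2n-4$.
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{t:frame} has two parts. The dimension bound comes from the following proposition, which makes no assumption on $\chi(M)$.

\begin{prop}\label{p:local}
Let $a_1,b_1,\dots,a_r,b_r$ be a frame in $\Da(M)$. If $\langle a_1,\dots,a_r\rangle$ has a finite orbit, then $r\le\dim M$.
\end{prop}

At a common fixed point, powers of the $a_i$ are time--one maps of commuting formal vector fields. The $b_i$ need not fix this point, and we do not show that the fields are linearly independent over the formal functions. We show instead that they are functionally independent when viewed as Hamiltonians on the cotangent bundle. Since they Poisson commute, there are at most $\dim M$ of them.

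The other part supplies the finite orbit when $\chi(M)\ne0$. It is an index computation, carried out in Section~\ref{s:periodic}.

\subsection{Notes and references}

\subsubsection{One--manifolds}
The results of \cite{BKK} were sharpened by Kim and Koberda \cite{KK18}, who determined which right-angled Artin groups act faithfully and smoothly on compact one--manifolds, and by Kim, Koberda and Rivas \cite{KKR}, who treated H\"older regularity. Akhmedov and Cohen \cite{AC} classified the right-angled Artin subgroups of $\Da(S^1)$. Our theorems concern analytic actions, and do not recover the low regularity statements of \cite{BKK}.

\subsubsection{The regularity hypothesis}
Analyticity cannot be weakened to smoothness in Theorem~\ref{t:frame} or Corollary~\ref{c:raag}. Every right-angled Artin group acts faithfully by $C^\infty$ diffeomorphisms on the two--sphere (Kapovich \cite{Kap}) and on the disk (Kim--Koberda \cite{KK15}). For these groups, the passage from $C^\infty$ to $C^\omega$ in higher dimensions thus plays the role of the passage from $C^1$ to $C^{1+\mathrm{bv}}$ in dimension one.

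\subsubsection{Analytic and algebraic actions}
The strategy of finding a periodic point by the Lefschetz theorem, and then exploiting analytic fixed sets and Taylor series, is due to Ghys \cite{Ghys} and to Farb and Shalen \cite{FS}. They applied it to nilpotent groups and to lattices, mainly in low dimensions. Cantat and Xie \cite{CX} obtained the lower bound $2g-1$ for the dimension of a complex variety on which $\Mod(S_g)$ acts faithfully by automorphisms. Zariski closures of groups of formal diffeomorphisms are used here as in Martelo--Rib\'on \cite{MR}.

Section~\ref{s:periodic} belongs to the line of work on common zeros of commuting vector fields begun by Lima \cite{Lima} for surfaces and continued by Bonatti \cite{Bon} for analytic fields in dimensions three and four. Our argument iterates a discrete form of the boundary index formula of Morse \cite{Morse} and Pugh \cite{Pugh}. Lemma~\ref{l:sard} is a variant of the asymptotic Sard theorem of Kurdyka, Orro and Simon \cite{KOS}.

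\subsubsection{What remains open}
The hypothesis $\chi(M)\ne0$ excludes all closed manifolds of odd dimension, and we have not been able to remove it.

\begin{que}
Does Theorem~\ref{t:mod} hold when $\chi(M)=0$?
\end{que}

In genus zero, Theorem~\ref{t:mod} would be optimal in every even dimension if the Gassner representations were faithful. For closed surfaces, character varieties suggest a larger bound.

\begin{que}
For $S=S_g$ with $g\ge3$, can $3g-3$ be replaced by $6g-6$ in Theorem~\ref{t:mod}?
\end{que}

\section{Frames and finite index subgroups}\label{s:raag}
In this section we deduce the results of the introduction from Theorem~\ref{t:frame}. Replacing the members of a frame by positive powers gives another frame. Hence, if a group contains a frame of length $r$, so does each of its finite index subgroups. Corollary~\ref{c:raag} follows at once.

Recall that Dehn twists about disjoint curves commute, and that high powers of the twists about two essentially intersecting curves generate a free group of rank two \cite[Chapter 3]{FM}.

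\begin{proof}[Proof of Theorem~\ref{t:mod}]
We may assume $r=c(S)\ge1$. Let $\alpha_1,\dots,\alpha_r$ be a pants decomposition. The component of $S\setminus\bigcup_{j\ne i}\alpha_j$ containing $\alpha_i$ has complexity one, so it contains a curve $\beta_i$ which crosses $\alpha_i$ essentially. High powers of the twists about the $\alpha_i$ and the $\beta_i$ form a frame of length $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sphere}]
Necessity is Theorem~\ref{t:mod}. For sufficiency, it is enough to virtually embed $\Mod(S)$ into $\mathrm{PGL}_3(\R)\cong \mathrm{SL}_3(\R)$, which acts faithfully on the sphere of rays in $\R^3$. If $c(S)\le1$, then $\Mod(S)$ is virtually free. If $c(S)=2$, then $S$ is $S_{0,5,0}$ or $S_{1,2,0}$, and $\Mod(S)$ contains $B_4/Z(B_4)$ with finite index. By \cite{BBB}, the reduced Burau representation $B_4\to\mathrm{GL}_3(\mathbb Z[t^{\pm1}])$ is injective. It remains so when $t$ is specialized to a real transcendental number. A braid with scalar image is then central, and central braids have scalar image. So $B_4/Z(B_4)$ embeds into $\mathrm{PGL}_3(\R)$.
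\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:other}]
(1) We have $B_n=\Mod(S_{0,n,1})$ and $c(S_{0,n,1})=n-2$.

(2) Choose $g$ disjoint curves bounding one--holed tori, and $g-3$ further curves cutting the remaining planar surface into pairs of pants. Let $\alpha$ be one of these $2g-3$ separating curves. The complement of the others has a component containing $\alpha$, which is a two--holed torus or a four--holed sphere. In either case it contains a curve which separates $S_g$ and crosses $\alpha$ essentially. Twists about separating curves lie in the Johnson kernel, so we obtain a frame of length $2g-3$ there.

(3) Cut $S_g$ into $g-1$ two--holed tori. Each supports a nonabelian free group generated by powers of separating twists. Every term of the Johnson filtration contains a term of the lower central series of the Torelli group, and therefore contains a nonabelian subgroup of each of these commuting free groups.

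(4) Let $x_1,\dots,x_n$ be a basis of $F_n$. For each $j\ge3$, multiplying $x_j$ on the left, or on the right, by elements of $\langle x_1,x_2\rangle$ gives two free groups of automorphisms of rank two. These $2n-4$ groups commute. They inject into $\Out(F_n)$, since they fix $x_1$ and $x_2$.
\end{proof}

To see that Theorem~\ref{t:frame} is sharp, let $e_0,\dots,e_d$ be a basis of $\R^{d+1}$. Choose $a=\operatorname{diag}(1,\lambda)$ and $b$ in $\mathrm{GL}_2(\R)$ whose images generate a Schottky subgroup of $\mathrm{PGL}_2(\R)$. Let $a_i$ and $b_i$ act as $a$ and $b$ on the span of $e_0$ and $e_i$, and fix the other basis vectors. These maps induce a frame of length $d$ on the $d$--sphere.

\section{Subanalytic preliminaries}\label{s:prelim}
Fix an analytic embedding of $M$ in a Euclidean space. We write \emph{definable} for globally subanalytic. We use the following standard facts, for which we refer to \cite{DM}.
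\begin{itemize}
\item Definable sets are closed under first order constructions, and definable subsets of $\R$ are finite unions of points and intervals.
\item Definable surjections have definable sections. Definable maps on open sets are $C^1$ off a nowhere dense definable set.
\item Compact definable sets are finite polyhedra, and their Betti numbers are bounded in definable families.
\item Paths in a definable family which lie in a fixed bounded set have uniformly bounded length.
\item For a definable family of positive functions $e_y(t)$ there is an $N$ such that, for each $y$, we have $e_y(t)>t^N$ for all small enough $t>0$.
\end{itemize}

For integers $m\ge0$ and $N\ge2$, put
\[\CC_N=\{c\in\R^m: 0<c_m<1/N,\ \ 0<c_j<c_{j+1}^N\text{ for }j<m\}.\]
A statement holds \emph{for all steep $c$} if it holds on $\CC_N$ for some $N$. For $c\in\R^m$ we use the convention $c_{m+1}=1$.

\begin{lem}\label{l:steep}
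A definable subset of $\R^m$ either contains some $\CC_N$ or is disjoint from some $\CC_N$.
\end{lem}

\begin{proof}
This is clear for $m\le1$, and we induct on $m$. For each $c'=(c_2,\dots,c_m)$, the fiber of the set over $c'$ contains or misses an interval $(0,e(c'))$, where $e$ is positive and definable. By induction, the same alternative occurs for all steep $c'$. By the last fact above, there is an $N$ such that $\{c': e(c')>c_2^N\}$ meets every $\CC_{N'}$. By induction again it contains one of them, and the lemma follows.
\end{proof}

The next lemma says that one can move between steep level sets at very small speed.

\begin{lem}\label{l:sard}
Let $Y$ be a bounded definable smooth submanifold, without boundary, of a Euclidean space. Let $J\subseteq\{1,\dots,m\}$, let $\rho_i$ for $i\in J$ be definable smooth functions on $Y$, and let $K\ge1$. The following holds for all steep $c$. If $x\in Y$ satisfies $c_i/K\le\rho_i(x)\le Kc_i$ for all $i\in J$, then for each $j\in J$ there is $v\in T_xY$ with
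\[|v|<c_{j+1}^2\qquad\text{and}\qquad d\log\rho_i(v)=\delta_{ij}\ \text{ for all }i\in J.\]
\end{lem}

\begin{proof}
We first treat $K=1$, with the bound $c_{j+1}^3$ in place of $c_{j+1}^2$. Suppose this fails for some $j$. By Lemma~\ref{l:steep}, there is a counterexample $x(c)$ for every $c$ in some $\CC_N$. We may take $x(c)$ to be definable and, after increasing $N$, of class $C^1$.

Since $\rho_i(x(c))=c_i$, the vector $v=c_j\,\partial x/\partial c_j$ satisfies the required equations. Hence $|v|\ge c_{j+1}^3$. Fix $c_{j+1},\dots,c_m$. By taking $c_1,\dots,c_{j-1}$ small, we can let $\log c_j$ run through an arbitrarily long interval while $c$ stays in $\CC_N$. This gives arbitrarily long paths in a bounded definable family, a contradiction.

For general $K$, define $c'$ by $c_i'=\rho_i(x)$ for $i\in J$ and $c_i'=c_i$ otherwise. Given $N$, for all steep $c$ we have $c'\in\CC_N$ and $(c'_{j+1})^3\le c_{j+1}^2$. So the first case applies.
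\end{proof}

\section{Periodic points of commuting diffeomorphisms}\label{s:periodic}
Throughout this section, $d=\dim M$ and $G\le\Da(M)$ is a finitely generated abelian group. Our goal is the following.

\begin{prop}\label{p:periodic}
If $G$ has no finite orbit, then $\chi(M)=0$.
\end{prop}

We will write the Lefschetz number of $g\in G$ as an alternating sum of Lefschetz numbers on sets close to $\Fix g$. The whole group acts on these sets up to homotopy, so the procedure can be repeated with another element.

\subsection{Models and boxes}
Let $E\subseteq M$ be open, definable and $G$--invariant. Let $\iota\colon E\to\R^n$ be a bounded definable analytic map whose first coordinates are the given embedding of $M$. A function on $E$ is \emph{$\iota$--smooth} if it has the form $F\circ\iota$ with $F\in C^\infty(\R^n)$. By partitions of unity, this can be checked locally near each point of the compact set $\overline{\iota(E)}$. Such functions are bounded. We call $(E,\iota)$ a \emph{model} if $\iota\circ h$ is $\iota$--smooth for every $h\in G$.

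\begin{lem}\label{l:prolong}
Let $(E,\iota)$ be a model. Let $w\colon E\to\R^s\setminus\{0\}$ be definable and analytic, and suppose that for each $h\in G$ we have $w\circ h=A_hw$ for an $\iota$--smooth matrix $A_h$. Then $\iota'=(\iota,w/|w|)$ defines a model, and $|w\circ h|/|w|$ is $\iota'$--smooth and bounded away from zero.
\end{lem}

\begin{proof}
Put $u=w/|w|$. The ratio equals $|A_hu|$, and it is bounded away from zero because $A_{h^{-1}}$ is bounded. So both it and $u\circ h=A_hu/|A_hu|$ are $\iota'$--smooth.
\end{proof}

\begin{defn}
A \emph{box} $\BB$ consists of a model $(E,\iota)$, nonnegative definable analytic functions $\rho_1,\dots,\rho_m$ on $E$, and a subset $I\subseteq\{1,\dots,m\}$, subject to two conditions.
\begin{enumerate}
\item For each $h\in G$ there is $K_h\ge1$ with $\rho_j/K_h\le\rho_j\circ h\le K_h\rho_j$ for all $j$.
\item For all $K\ge1$ and all $c\in(0,\infty)^m$, the set
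\[B_K(c)=\{x\in E:\ \rho_j(x)\le Kc_j\text{ for all }j,\ \ \rho_j(x)\ge c_j/K\text{ for }j\in I\}\]
is compact.
\end{enumerate}
We write $R(c)=B_1(c)$. Thus $R(c)$ is cut out by equalities $\rho_j=c_j$ for $j\in I$, and by inequalities $\rho_j\le c_j$ for $j\notin I$.
\end{defn}

\begin{lem}\label{l:retract}
For each $K$ and all steep $c$, the set $R(c)$ is a deformation retract of $B_K(c)$.
\end{lem}

\begin{proof}
Call $\rho_i$ \emph{active} at $x$ if $c_i/2K\le\rho_i(x)\le2Kc_i$. We construct smooth vector fields $V_1,\dots,V_m$ on $E$, tangent to $\partial M$, such that
\begin{equation}\label{e:fields}
|d\iota(V_j)|<c_{j+1}^2,\qquad V_j\log\rho_i=\delta_{ij}\ \text{ wherever $\rho_i$ is active.}
\end{equation}
Let $J$ be the set of indices active at a point $x$. Apply Lemma~\ref{l:sard} to whichever of $\iota(E\setminus\partial M)$ and $\iota(E\cap\partial M)$ contains $\iota(x)$. This gives $V_j(x)$ for $j\in J$, and shows that the differentials of the active functions are independent on that manifold. So these vectors extend to fields near $x$, tangent to $\partial M$, which satisfy the same equations and bounds. Put $V_j=0$ near $x$ for $j\notin J$. No further index is active near $x$, so \eqref{e:fields} holds locally. The conditions are convex, and we patch by a partition of unity.

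For $j=1,\dots,m$ in turn, move each point along $V_j$ for time $\log(c_j/\rho_j)$ if $j\in I$ or $\rho_j\ge c_j$, and leave it still otherwise. During this motion, any other $\rho_i$ which takes a value in $[c_i/K,Kc_i]$ is constant. So the motion stays in the compact set $B_K(c)$ and preserves the conditions already achieved. This is the required deformation.
\end{proof}

Since $g(R(c))\subseteq B_K(c)$ for $K\ge K_g$, each $g\in G$ induces a graded endomorphism $g_*$ of $H_*(R(c);\Q)$ for all steep $c$. Any two values of $K$ give the same $g_*$ for all steep $c$. Likewise, for given $g$ and $h$ we have $(gh)_*=g_*h_*$ for all steep $c$; in particular $g_*$ is invertible. Let $L(g,\BB,c)$ be the Lefschetz number of $g_*$.

\subsection{The Localization Lemma}

\begin{lem}[Localization Lemma]\label{l:loc}
Let $\BB$ be a box with $m$ functions, and let $g\in G$. There are boxes $\BB_0,\dots,\BB_d$, where $\BB_k$ has $m+k+1$ functions, with the following properties. The set $R_k$ defined by $\BB_k$ and the parameters $(c,t_0,\dots,t_k)$ lies in
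\[\{x\in R(c): |gx-x|^2\le t_0\},\]
and for all steep $(c,t_0,\dots,t_d)$ we have
\[L(g,\BB,c)=\sum_{k=0}^d(-1)^kL\bigl(g,\BB_k,(c,t_0,\dots,t_k)\bigr).\]
\end{lem}

\begin{proof}
\emph{Step 1: the boxes.} Write $\Delta F=F\circ g-F$. In any model, if $F$ is $\iota$--smooth then the fundamental theorem of calculus gives
\begin{equation}\label{e:had}
\Delta F=A\,\Delta\iota\quad\text{with $A$ an $\iota$--smooth matrix.}
\end{equation}
Since $G$ is abelian, $(\Delta\iota)\circ h=\Delta(\iota\circ h)$ has this form for every $h\in G$.

Let $\sigma_0=|\Delta\iota|^2$ on $E$, and let $E'=E\setminus\Fix g$. We construct models $(E',\iota_k)$ for $k\ge1$, each obtained from the previous one by adding coordinates, and positive definable analytic functions $\sigma_k$ on $E'$, such that
\begin{itemize}
\item[$(*)_k$] for each $h\in G$, the ratio $(\sigma_k\circ h)/\sigma_k$ is $\iota_{k+1}$--smooth and bounded away from zero.
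\end{itemize}
Lemma~\ref{l:prolong} gives $(*)_0$ with $\iota_1=(\iota,\Delta\iota/|\Delta\iota|)$. Assuming $(*)_k$, define
\[\tau_k=\frac{\sigma_k\circ g}{\sigma_k}-1,\qquad w_k=(\Delta\iota_{k+1},\tau_k),\qquad(\xi_k,\eta_k)=\frac{w_k}{|w_k|},\]
where $\eta_k$ is the last coordinate. Note that $\xi_k\ne0$ on $E'$. Put
\[\sigma_{k+1}=1-\eta_k,\qquad \iota_{k+2}=\bigl(\iota_{k+1},\ \xi_k,\ \eta_k,\ \xi_k/|\xi_k|\bigr).\]
Thus $\sigma_{k+1}$ is small where the relative increase of $\sigma_k$ under $g$ is much larger than the displacement in the model $\iota_{k+1}$.

To verify $(*)_{k+1}$, fix $h$ and let $u=(\sigma_k\circ h)/\sigma_k$. Since $gh=hg$,
\[\tau_k\circ h=\frac{u\circ g}{u}\,\tau_k+\frac{\Delta u}{u}.\]
By \eqref{e:had}, it follows that
\[w_k\circ h=A w_k,\qquad A=\begin{pmatrix}P&0\\ \ast&s\end{pmatrix},\]
where $A$ is $\iota_{k+1}$--smooth and $s=(u\circ g)/u$ is positive and bounded away from zero. Lemma~\ref{l:prolong}, applied to $w_k$ and then to $\Delta\iota_{k+1}$, shows that $\iota_{k+2}$ defines a model. So $h$ acts on the closure of its image. By the form of $A$, this action preserves the locus $\eta_k=1$, and the same is true for $h^{-1}$. Off that locus, $(\sigma_{k+1}\circ h)/\sigma_{k+1}$ is a ratio of positive smooth functions. Near it, the identity $1-\eta_k=|\xi_k|^2/(1+\eta_k)$ gives
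\[\frac{\sigma_{k+1}\circ h}{\sigma_{k+1}}=\frac{\bigl|P(\xi_k/|\xi_k|)\bigr|^2}{|A(\xi_k,\eta_k)|^2}\cdot\frac{1+\eta_k}{1+\eta_k\circ h},\]
which is again smooth and positive. This proves $(*)_{k+1}$.

Let $\BB_k$ be obtained from $\BB$ by appending $\sigma_0,\dots,\sigma_{k-1}$ as equalities and $\sigma_k$ as an inequality. We use the model $(E,\iota)$ for $k=0$, and $(E',\iota_{d+1})$ for $k\ge1$. These are boxes: condition (1) follows from $(*)$, and condition (2) holds because a positive lower bound on $\sigma_0$ keeps points away from $\Fix g$. With
\[\Sigma_0=R(c),\qquad\Sigma_{k+1}=\Sigma_k\cap\{\sigma_k=t_k\},\]
we have $R_k=\Sigma_k\cap\{\sigma_k\le t_k\}$. The inclusion in the statement holds since $|gx-x|^2\le\sigma_0(x)$.

\emph{Step 2: maps of the level sets.} Fix $K\ge 2$ bounding the distortion under $g$ of all the $\rho_j$ and of $\sigma_0,\dots,\sigma_d$. Let $(c,t_0,\dots,t_d)$ be steep. Construct fields $V_1,\dots,V_m,W_0,\dots,W_d$ on $E$ as in \eqref{e:fields}, for the functions $\rho_1,\dots,\rho_m,\sigma_0,\dots,\sigma_d$, with two changes. A function $\sigma_k$ with $k\ge1$ counts as active only where $\sigma_0$ is also active. Where $\sigma_0$ is active, we measure lengths with $\iota_{d+1}$ rather than $\iota$. The construction goes through, using Lemma~\ref{l:sard} for $(E',\iota_{d+1})$ at the points where $\sigma_0$ is active. In particular
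\[|V_j|<t_0^2\qquad\text{and}\qquad|W_k|<t_{k+1}^2.\]
Since active functions have independent differentials, $\Sigma_{d+1}=\varnothing$.

Let $q\colon B_K(c)\to R(c)$ be the retraction given by the $V_j$. Let
\[q_k\colon\Sigma_k\cap\{t_k/K\le\sigma_k\le Kt_k\}\to\Sigma_{k+1}\]
be the flow along $W_k$ for time $\log(t_k/\sigma_k)$. Define maps $f_k\colon\Sigma_k\to\Sigma_k$ by
\[f_0=q\circ g,\qquad f_{k+1}=q_k\circ f_k|_{\Sigma_{k+1}}.\]
This makes sense. Indeed, for $x\in\Sigma_{k+1}$ the function $\sigma_k$ is active, hence constant, along the flow lines leading from $gx$ to $f_kx$. So
\begin{equation}\label{e:same}
\sigma_k(f_kx)=\sigma_k(gx)=(1+\tau_k(x))\,t_k\qquad\text{for }x\in\Sigma_{k+1}.
\end{equation}

\begin{claim}
Every fixed point of $f_0$ satisfies $\sigma_0<t_0$. For $0\le k<d$, every fixed point of $f_{k+1}$ satisfies either $\tau_k>0$ and $\sigma_{k+1}<t_{k+1}$, or $\tau_k<0$ and $\sigma_{k+1}>1$.
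\end{claim}

If $f_0x=x$, then $\sqrt{\sigma_0(x)}\le mt_0^2\log K$, which gives the first assertion.

Suppose $f_{k+1}x=x$, and put $D=|\Delta\iota_{k+1}(x)|$. The function $\sigma_0$ is active along the whole path of flow lines from $gx$ to $f_{k+1}x=x$. By \eqref{e:same}, this path follows $W_i$ for a time of absolute value $|\log(1+\tau_i(x))|\le K|\tau_i(x)|$. Hence
\[D\le mt_0^2\log K+K\sum_{i=0}^kt_{i+1}^2|\tau_i(x)|.\]
Now $D\ge|\Delta\iota(x)|=\sqrt{t_0}$. For $i<k$ we have $\eta_i(x)=1-t_{i+1}$, so that $|\xi_i(x)|^2\ge t_{i+1}$ and
\[|\tau_i(x)|\le\frac{|\Delta\iota_{i+1}(x)|}{|\xi_i(x)|}\le\frac{D}{\sqrt{t_{i+1}}}.\]
For steep parameters, the terms other than the one with $i=k$ therefore add up to at most $D/2$. We obtain $D\le2Kt_{k+1}^2|\tau_k(x)|$, whence
\[1-|\eta_k(x)|\le|\xi_k(x)|^2\le4K^2t_{k+1}^4<t_{k+1}.\]
Since $\eta_k$ and $\tau_k$ have the same sign, the claim follows.

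\emph{Step 3: the index count.} We use the fixed point index for maps of finite polyhedra \cite[VII.5--6]{Dold}. By the claim, $f_k$ has no fixed point with $\sigma_k=t_k$. Let $n_k$ be its index on $\Sigma_k\cap\{\sigma_k<t_k\}$, and put $n_{d+1}=0$. The claim and the Lefschetz--Hopf theorem give $L(g,\BB,c)=n_0$.

The map $f_k$ sends $R_k$ into $\Sigma_k\cap\{\sigma_k\le Kt_k\}$. Define $\bar f_k\colon R_k\to R_k$ to be $f_k$ where $\sigma_k\circ f_k\le t_k$, and $q_k\circ f_k$ elsewhere. This map is continuous. The flows give a homotopy from $g|_{R_k}$ to $\bar f_k$ inside the set $B_K$ of the box $\BB_k$, so $\bar f_k$ induces $g_*$. Its fixed points are of two kinds.

Those with $\sigma_k(f_kx)\le t_k$ are the fixed points of $f_k$ in $\{\sigma_k<t_k\}$. Near them $\bar f_k=f_k$, so they contribute $n_k$.

Those with $\sigma_k(f_kx)>t_k$ lie in $\Sigma_{k+1}$. By \eqref{e:same}, they are the fixed points of $f_{k+1}$ with $\tau_k>0$. By the claim, these are the fixed points counted by $n_{k+1}$. Near them $\bar f_k$ takes its values in $\Sigma_{k+1}$, where it restricts to $f_{k+1}$. By the commutativity of the index, they contribute $n_{k+1}$.

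Thus $L(g,\BB_k,(c,t_0,\dots,t_k))=n_k+n_{k+1}$, and the alternating sum of these numbers is $n_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:periodic}]
Say that a subgroup $H\le G$ \emph{fixes} a box if, for each $h\in H$ and $\epsilon>0$, we have $|hx-x|<\epsilon$ on $R(c)$ for all steep $c$. It suffices to check this on generators of $H$. We prove the following by induction on the rank of $G/H$: if $H$ fixes $\BB$, then for each $g\in G$ we have $L(g,\BB,c)=0$ for all steep $c$.

If $G/H$ is finite, then $H$ has no global fixed point. By compactness there is $\epsilon>0$ such that every point of $M$ is moved at least $\epsilon$ by one of finitely many generators of $H$. So $R(c)$ is empty for all steep $c$.

Let $G/H$ be infinite, and suppose first that $g$ has infinite order in $G/H$. The boxes $\BB_k$ of Lemma~\ref{l:loc} are fixed by $\langle H,g\rangle$. By induction and that lemma, there is an $N$ such that $L(g,\BB,c)=0$ whenever $(c,t_0,\dots,t_d)\in\CC_N$. Every sufficiently steep $c$ extends to such a tuple, as required.

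Now suppose $g$ has finite order in $G/H$, and choose $b\in G$ of infinite order in $G/H$. Let $\beta$ bound the dimension of $H_*(R(c);\Q)$ for all $c$. By the previous case, for all steep $c$ we have $L(gb^j,\BB,c)=0$ for $1\le j\le\beta$. Since $b_*$ is invertible, the Cayley--Hamilton theorem expresses the identity as a linear combination of $b_*,\dots,b_*^\beta$. Hence $L(g,\BB,c)=0$, and the induction is complete.

Finally, take the box with $E=M$ and $m=0$, and take $H$ and $g$ trivial. Then $R(c)=M$, and the Lefschetz number is $\chi(M)$.
\end{proof}

\section{Frames at a fixed point}\label{s:local}
In this section we prove Proposition~\ref{p:local}. Let $\OO=\C[[z_1,\dots,z_d]]$, with maximal ideal $\widehat\fm$. Automorphisms and derivations of $\OO$ are $\C$--linear. Recall that every ideal of $\OO$ is closed in the $\widehat\fm$--adic topology.

\begin{lem}\label{l:log}
Every automorphism of $\OO$ has a positive power $a$ of the form $\exp X$, where $X$ is a derivation preserving $\widehat\fm$ with the following properties.
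\begin{enumerate}
\item Every automorphism commuting with $a$ commutes with $X$.
\item For each ideal $\fq$, we have $(a-1)\OO\subseteq\fq$ if and only if $X\OO\subseteq\fq$.
\end{enumerate}
\end{lem}

\begin{proof}
The groups $D_s=\Aut(\OO/\widehat\fm^s)$, for $s\ge2$, are linear algebraic, and the kernel of $D_{s+1}\to D_s$ is unipotent. Choose the power $a$ so that the Zariski closure of $\langle a\rangle$ in $D_2$ is connected. Let $Z_s$ be its closure in $D_s$. The map $Z_{s+1}\to Z_s$ is onto with unipotent kernel. So each $Z_s$ is the product of a torus and a commutative unipotent group, and the tori map isomorphically to one another. Choose a logarithm of the semisimple part of $a$ in the Lie algebra of this torus, and add the logarithm of the unipotent part. This gives compatible elements of the Lie algebras of the $Z_s$, hence a derivation $X$ with $\exp X=a$.

An automorphism commuting with $a$ centralizes every $Z_s$, which proves (1). The elements of $D_s$ congruent to the identity modulo $\fq$ form a closed subgroup. If it contains $a$, then it contains $Z_s$, and so $X\OO\subseteq\fq+\widehat\fm^s$. This proves one implication in (2). The other follows from the exponential series.
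\end{proof}

\begin{lem}\label{l:flag}
Let $Q_0\subset Q_1\subset\dots\subset Q_m$ be prime ideals of a formal power series ring over $\C$ in finitely many variables, and let $H_j\in Q_j\setminus Q_{j-1}$ for $1\le j\le m$. Then $dH_1\wedge\dots\wedge dH_m\ne0$.
\end{lem}

\begin{proof}
Refine the chain to a maximal one, and choose additional elements for the steps at which no $H_j$ enters. It then suffices to prove the following. Let $B$ be a complete Noetherian local domain of dimension $m$ with coefficient field $\C$. Let $0=Q_0\subset\dots\subset Q_m$ be primes, and let $H_j\in Q_j\setminus Q_{j-1}$. Then $dH_1,\dots,dH_m$ form a basis of $\Omega_B\otimes\operatorname{Frac}B$. Here $\Omega_B$ is the module of continuous differentials, which is finitely generated of rank $m$ \cite{Kunz}.

We induct on $m$, the case $m=0$ being trivial. The normalization of $B$ is a finite extension and a ring of the same type, with the same space $\Omega_B\otimes\operatorname{Frac}B$. The chain lifts to it by going up. So we may assume $B$ is normal. Then $B_{Q_1}$ is a discrete valuation ring; let $t$ be a uniformizer.

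By induction, $dH_2,\dots,dH_m$ span the differentials of $B/Q_1$ over its fraction field. The conormal sequence and Nakayama's lemma show that $dt,dH_2,\dots,dH_m$ generate $\Omega_B\otimes B_{Q_1}$. As this module has rank $m$, they form a basis. Write $H_1=ut^e$, with $u$ a unit and $e\ge1$. Then
\[dH_1=t^{e-1}(eu\,dt+t\,du)\]
has a nonzero coefficient on $dt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Let $d=\dim M$. After passing to powers, we may assume that $a_1,\dots,a_r$ fix a point $x$.

Let $\mathcal O$ be the ring of complex valued real analytic functions on $M$, and let $\fm$ be the ideal of functions vanishing at $x$. The ring $\mathcal O$ is a domain, and it is Noetherian by Frisch's theorem \cite{Frisch}. By Cartan's Theorem B, Taylor expansion at $x$ identifies its $\fm$--adic completion with $\OO$. In particular $\mathcal O\to\OO$ is flat. Since $M$ is connected, this map is injective, and the stabilizer of $x$ in $\Da(M)$ embeds into $\Aut\OO$.

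Passing to powers once more, write $a_i=\exp X_i$ as in Lemma~\ref{l:log}. By part (1) of that lemma, $a_j$ commutes with $\exp(sX_i)$ for all $s$, and then so does $X_j$. Hence $[X_i,X_j]=0$.

\emph{Step 1: a flag of fixed sets.} For $a\in\Da(M)$, let $I(a)\subseteq\mathcal O$ be the ideal generated by all $f\circ a-f$. Then $I(a)\subseteq\fm$ if and only if $a$ fixes $x$. Also $h^*I(a)=I(h^{-1}ah)$ for all $h\in\Da(M)$.

Start with $\fp_0=0$. Suppose a prime $\fp_{j-1}\subseteq\fm$ has been chosen which contains $I(a_1),\dots,I(a_{j-1})$ but not all of the $I(a_i)$. Renumber the remaining pairs so that $I(a_j)\not\subseteq\fp_{j-1}$. Let $\fp_j\subseteq\fm$ be a prime which is minimal over $\fp_{j-1}+I(a_j)$. This process stops at some $m\le r$, with $I(a_i)\subseteq\fp_m$ for all $i$.

\emph{Step 2: if $i>m$, then $X_i$ is not a linear combination of the $X_j$, $j\ne i$, over $\operatorname{Frac}\OO$.}

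The diffeomorphism $b_i$ commutes with $a_1,\dots,a_m$, so it preserves their ideals. If a power of $b_i$ preserves $\fp_{j-1}$, where $j\le m$, then it permutes the finitely many minimal primes over $\fp_{j-1}+I(a_j)$. By induction, some positive power $b_i^n$ preserves $\fp_m$. Put
\[\phi=b_i^na_ib_i^{-n}.\]
Then $I(\phi)\subseteq\fp_m\subseteq\fm$. So $\phi$ fixes $x$, although $b_i^n$ need not. For $j\ne i$, the map $\phi$ commutes with $a_j$, and hence with $X_j$.

Suppose $X_i=\sum_{j\in J}f_jX_j$, where $i\notin J$ and the $X_j$ for $j\in J$ are linearly independent over $\operatorname{Frac}\OO$. For $l\in J$, the equation $[X_l,X_i]=0$ gives $X_lf_j=0$ for all $j\in J$. Therefore $X_l(\phi f_j)=\phi(X_lf_j)=0$ as well. It follows that $X_i$ commutes with
\[\phi X_i\phi^{-1}=\sum_{j\in J}(\phi f_j)X_j.\]
Exponentiating, we find that $a_i$ commutes with $\phi a_i\phi^{-1}$. This is false in the free group $\langle a_i,b_i\rangle$.

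\emph{Step 3: independent Hamiltonians.} In the ring $\mathcal P=\OO[[p_1,\dots,p_d]]$, put
\[H_i=\sum_{l=1}^dX_i(z_l)\,p_l.\]
We show that $dH_1,\dots,dH_r$ are linearly independent over $\operatorname{Frac}\mathcal P$.

By flatness and going down, there are primes $\fq_0\subset\dots\subset\fq_m$ of $\OO$ with $\fq_j\cap\mathcal O=\fp_j$. Since $\mathcal O$ is dense in $\OO$, we have $(a_i-1)\OO\subseteq\fq_j$ if and only if $I(a_i)\subseteq\fp_j$. The ideals $Q_j=\fq_j\mathcal P$ are prime, and Lemma~\ref{l:log} (2) gives
\[H_j\in Q_j\setminus Q_{j-1}\qquad\text{for }1\le j\le m.\]
By Lemma~\ref{l:flag}, the forms $dH_1,\dots,dH_m$ are independent.

Now suppose $\sum_{i=1}^r\lambda_i\,dH_i=0$. The coefficients of the $dp_l$ give $\sum_i\lambda_iX_i=0$. The conclusion of Step 2 is unaffected by extending scalars, so $\lambda_i=0$ for all $i>m$. The remaining $\lambda_i$ then vanish as well.

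\emph{Step 4: the dimension count.} Equip $\mathcal P$ with the standard Poisson bracket, for which the $z_l$ and $p_l$ are conjugate coordinates. Then
\[\{H_i,H_j\}=\pm\sum_l[X_i,X_j](z_l)\,p_l=0.\]
So $dH_1,\dots,dH_r$ span an isotropic subspace of dimension $r$ in a symplectic vector space of dimension $2d$ over $\operatorname{Frac}\mathcal P$. Hence $r\le d$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:frame}]
Let $a_1,b_1,\dots,a_r,b_r$ be a frame in $\Da(M)$. The group $\langle a_1,\dots,a_r\rangle$ is finitely generated and abelian. Since $\chi(M)\ne0$, it has a finite orbit by Proposition~\ref{p:periodic}. Proposition~\ref{p:local} gives $r\le\dim M$.
\end{proof}

The Euler characteristic was used only to produce the finite orbit. So the inequality $c(S)\le\dim M$ also holds when $\chi(M)=0$, for those faithful analytic actions in which powers of the twists about some pants decomposition have a common fixed point.

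\end{document}
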